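\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\mbb}[1]{\mathbb #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Systems of forms of unequal degrees over fields without normic forms}
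\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\thanks{\textit{Mathematics Subject Classification} (2020): Primary 11E76, 12G10, 14G05; Secondary 14C25, 14K05, 57R77.
\textit{Key words and phrases.} $C_i$-fields, normic forms, zero-cycles of odd degree, torsors under abelian varieties, algebraic cobordism.}

\begin{abstract}
We ask when a bound on the number of variables of an anisotropic form yields the corresponding additive bound for systems of forms of different degrees. Lang proved this for $C_i$-fields having normic forms of every degree, and his proof applies to any multiplicative bound. We show that in this generality the hypothesis on normic forms cannot be removed. The original case of the bound $d^i$ is left open. Our main tool is a restriction on the cobordism class of a variety that maps to a torsor of even order under an abelian variety.
\end{abstract}

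\maketitle

\section{Introduction}

Over many fields, homogeneous equations can be solved as soon as there are enough variables. Two classical conditions make this precise. A field is $C_i$ if every form of degree $d$ in more than $d^i$ variables has a nontrivial zero (\cite{Lang}). It is $T_i$ if forms of degrees $d_1,\dots,d_r$ in more than $\sum d_j^i$ variables always have a nontrivial common zero (\cite{Tsen}). By work of Lang and Nagata (\cite{Lang}, \cite{Nagata}), a $C_i$-field satisfies the latter condition when the degrees are equal. For unequal degrees, Lang's proof requires {\em normic forms}; i.e., anisotropic forms of each degree $d$ in exactly $d^i$ variables. It is an old question whether this hypothesis is needed. See \cite[Chapter~5]{Pfister} and \cite[Section~21.2]{FJ} for these notions, and \cite{GK} for recent work on their behavior in valued fields.

The arguments of Lang and Nagata use only that the function $d\mapsto d^i$ is multiplicative. In this paper, we consider the question for an arbitrary completely multiplicative bound $\mu$, and write $C_\mu$ and $T_\mu$ for the resulting conditions. In the presence of normic forms, $C_\mu$ still implies $T_\mu$ (Proposition~\ref{Lang general}). We show that without them the implication is false (Theorem~\ref{main}). As far as we know, no such example was known for any $\mu$.

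The failure already occurs for quadratic and cubic forms, and for integer-valued bounds. For instance, there is a field over which every form of degree $2^a3^bm$, with $m$ prime to $6$, has a nontrivial zero if it has more than $15^a10^bm^3$ variables; but over which some nine quadratic and eight cubic forms in $9\cdot 15+8\cdot 10+1$ variables have no nontrivial common zero (Corollary~\ref{explicit}). We do {\em not} settle the classical case $\mu(d)=d^i$; see Remark~\ref{classical}. What our result shows about that case is that a positive solution cannot rest on the multiplicativity of the bound alone.

The examples come from a field that satisfies two incomparable bounds at once. Let $\nu(d)$ be the largest power of $2$ dividing $d$. Given a torsor of even order under an abelian variety, we construct a field extension that is $T_\mu$ both for $\mu(d)=d$ and for $\mu(d)=\nu(d)^2$, and over which the torsor still has even order (Theorem~\ref{closure}). A single form then obeys every weighted geometric mean of the two bounds. A system need not, and we exhibit one quadratic and two cubic forms in six variables whose zeros give points on a curve without divisor classes of odd degree (Proposition~\ref{seed}).

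Several methods enter into the proofs. The field is built by adjoining points one at a time, following Merkurjev (\cite{Mer}; see also \cite{CTM}). For the first bound we use a theorem of Hogadi and Xu (\cite{HX}), which refines one of Koll\'ar (\cite{Kollar}). For the second we use algebraic cobordism. The idea of studying the ideal of cobordism classes of varieties that map to a given one is due to Rost and to Levine and Morel (\cite{LM}). Euler characteristics were used for a similar purpose in \cite{ELW} and \cite{Witt}, and we replace the multiplicative formal group law implicit there by one of height two. The new point is that a variety mapping to a torsor of even order has its class in the ideal $(2,[\mbb P^1])$ (Proposition~\ref{ideal}). This combines the Hattori--Stong theorem with the classes that Poonen and Stoll attach to polarizations in \cite{PS}. The passage to function fields is a variant of constructions in \cite{Lang} and \cite{Ax}.

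Section~\ref{ext sec} contains the results on field extensions. We treat the first bound in Subsection~\ref{fano subsec} and the second in Subsections~\ref{torsor subsec} and~\ref{dyadic subsec}, and we combine them in Subsection~\ref{closure subsec}. Section~\ref{systems sec} concerns systems of unequal degrees. After recalling Lang's theorem (Subsection~\ref{Lang subsec}), we give the system in six variables (Subsection~\ref{seed subsec}) and deduce the counterexamples (Subsection~\ref{main subsec}).

\section{Field extension results}\label{ext sec}

In this section we show that certain systems of forms acquire zeros over field extensions that preserve the evenness of the order of a given torsor. All fields in this section are countable and of characteristic zero, so that their algebraic closures embed in $\mbb C$.

\begin{notation}\label{basic notation}
A {\em system of degrees $d_1,\dots,d_r$ in $N$ variables} over a field $E$ is a sequence of forms $f_j\in E[x_1,\dots,x_N]$, where $f_j$ is homogeneous of degree $d_j\ge 1$ (and possibly zero). Its {\em zero scheme} is the subscheme of $\mbb P^{N-1}_E$ defined by the $f_j$. The system is {\em isotropic} if this scheme has an $E$-point, and {\em anisotropic} otherwise. The residue field of a (not necessarily closed) point $z$ of an $E$-scheme is denoted by $E(z)$. We write $\nu(d)$ for the largest power of $2$ dividing $d$.
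\end{notation}

\begin{dfn}\label{even def}
Let $T$ be a torsor under an abelian variety $A$ over $E$, with class $[T]$ in the torsion group $H^1(E,A)$. We say that $T$ is {\em even} over a field extension $E'/E$ if the image of $[T]$ in $H^1(E',A)$ has even order.
\end{dfn}

For an integer $m$, let $T^m$ be a torsor with class $m[T]$. Then $T$ is even over $E'$ if and only if $T^m(E')$ is empty for all odd $m$. In particular, if $T$ is even over each member of an increasing sequence of fields, then it is even over their union.

\subsection{Systems of small degree}\label{fano subsec}

We use the following case of \cite[Theorem~1.2]{HX}. Let $\mc X\to Y$ be a proper dominant morphism of varieties over a field of characteristic zero, where $Y$ is smooth and the general fibers are rationally connected. Then the fiber over any point $y\in Y$ contains a subvariety, defined over the residue field of $y$, that is geometrically irreducible and rationally connected.

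\begin{prop}\label{fano}
Let $T$ be even over $E$, and let $Z$ be the zero scheme of a system of degrees $d_1,\dots,d_r$ in $N>\sum d_j$ variables over $E$. Then there is a point $z\in Z$ such that $T$ is even over $E(z)$.
\end{prop}

\begin{proof}
Let $Y$ be the affine space of all systems of these degrees in $N$ variables, and let $\mc X\subset Y\times\mbb P^{N-1}$ be the universal zero scheme. This is a vector bundle over $\mbb P^{N-1}$, hence a variety. The general fibers of $\mc X\to Y$ are smooth Fano complete intersections (or single points), and so they are rationally connected by \cite{Campana} and \cite{KMM}. Thus $Z$ contains a geometrically irreducible rationally connected $E$-variety $W$. Let $z$ be its generic point. An $E(z)$-point of $T^m$ is a rational map from $W$ to $T^m$. Since abelian varieties contain no rational curves, this map is constant, and its image is an $E$-point of $T^m$. Hence $m$ is even.
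\end{proof}

\subsection{Varieties mapping to an even torsor}\label{torsor subsec}

Fix an embedding of an algebraic closure $\bar E$ of $E$ in $\mbb C$. The varieties $W$ below are not assumed to be geometrically connected.

\begin{lemma}\label{parity}
Let $T$ be a torsor under an abelian variety $A$ over $E$, let $f:W\to T$ be a morphism from a smooth projective $E$-variety, and let $\alpha\in K_0(W)$. Suppose that
\[\int_{W(\mbb C)}\ch(\alpha)\,\td(W)\,e\,e'\]
is an even integer for all $e,e'\in H^1(W(\mbb C),\mbb Z)$. Then $\chi(W,\alpha)\,[T]=0$ in $H^1(E,A)$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(W,\alpha)$, and let $B=\bPic^0_{T/E}$; this is the dual abelian variety of $A$. For $t\in T(\bar E)$, let $\mc P_t$ be the Poincar\'e bundle on $(T\times B)_{\bar E}$ that is trivial on $\{t\}\times B$. It is unique up to isomorphism, and so an element $\sigma\in\Gal(\bar E/E)$ carries $\mc P_t$ to $\mc P_{\sigma t}$. For $a\in A(\bar E)$, let $L_a$ be the restriction of $\mc P_t$ to $\{t+a\}\times B$. The map $a\mapsto L_a$ is the biduality isomorphism $A(\bar E)\to\Pic^0(B_{\bar E})$, which is Galois equivariant and independent of $t$. The bundle $\mc P_{t+a}$ is the tensor product of $\mc P_t$ with the pullback of $L_a^{-1}$.

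Let $q$ and $p$ be the projections of $(W\times B)_{\bar E}$ to its first and second factors, and set
\[M_t=\det Rp_*\bigl(q^*\alpha\otimes (f\times 1)^*\mc P_t\bigr)\in\Pic(B_{\bar E}).\]
The virtual bundle in this formula has rank $\chi$, as one sees at the origin of $B$. Writing Picard groups additively, we obtain $M_{t+a}=M_t-\chi L_a$ from the projection formula. Hence
\begin{equation}\label{cocycle}
\sigma M_t-M_t=M_{\sigma t}-M_t=-\chi\,L_{\sigma t-t}.
\end{equation}
In particular, the class of $M_t$ in $\NS(B_{\bar E})$ is Galois invariant.

We claim that this class is divisible by $2$. Let $b_1,\dots,b_{2g}$ be a basis of $H^1(B(\mbb C),\mbb Z)$. Since $\mc P_t$ is trivial on $\{t\}\times B$ and on $T\times\{0\}$, the first Chern class of $(f\times 1)^*\mc P_t$ has the form $c=\sum e_j\otimes b_j$ with $e_j\in H^1(W(\mbb C),\mbb Z)$. Thus $c^2/2=-\sum_{j<k}e_je_k\otimes b_jb_k$, and the Grothendieck--Riemann--Roch theorem gives
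\[c_1(M_t)=-\sum_{j<k}\Bigl(\int_{W(\mbb C)}\ch(\alpha)\,\td(W)\,e_je_k\Bigr)\,b_jb_k.\]
By hypothesis, this is twice an element of the torsion-free group $H^2(B(\mbb C),\mbb Z)$. That element has type $(1,1)$, so it lies in $\NS(B_{\mbb C})=\NS(B_{\bar E})$. This proves the claim.

Choose $M'\in\Pic(B_{\bar E})$ such that $2M'$ and $M_t$ agree in $\NS(B_{\bar E})$. Since this group is torsion-free, the class of $M'$ in it is Galois invariant. Now $(-1)^*$ acts as $-1$ on $\Pic^0(B_{\bar E})$ and trivially on $\NS(B_{\bar E})$. Therefore $M''=M'+(-1)^*M'$ depends only on the N\'eron--Severi class of $M'$, and so is Galois invariant; and $M_t-M''=L_a$ for some $a\in A(\bar E)$. By~(\ref{cocycle}), $\sigma a-a=-\chi\,(\sigma t-t)$ for all $\sigma$. As $\sigma\mapsto\sigma t-t$ represents $[T]$, the lemma follows.
\end{proof}

Let $\mbb L=\bigoplus\mbb L_n$ be the complex cobordism ring, where $\mbb L_n$ is the finitely generated group of classes of closed stably complex manifolds of real dimension $2n$. For such a manifold $M$, let $\tau_M$ be its stable tangent class of rank zero in topological $K$-theory. Given a polynomial $P\in\mbb Z[y_1,y_2,\dots]$, set
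\[\chi_P(M)=\int_M\ch\bigl(P(\gamma^1\tau_M,\gamma^2\tau_M,\dots)\bigr)\,\td(M),\]
where the $\gamma^j$ are Grothendieck's operations. These numbers are integers, and define homomorphisms $\chi_P:\mbb L_n\to\mbb Z$. By the Hattori--Stong theorem (\cite{Hattori}, \cite{Stong}), an element $x\in\mbb L_n$ lies in $2\mbb L_n$ if $\chi_P(x)$ is even for every $P$.

\begin{prop}\label{ideal}
Let $T$ be even over $E$, and let $W$ be a smooth projective $E$-variety that admits a morphism to $T$. Then the class $[W]$ of $W(\mbb C)$ lies in the ideal $(2,[\mbb P^1])$ of $\mbb L$.
\end{prop}

\begin{proof}
For a homogeneous element $x\in\mbb L$, let $\rho(x)$ be the linear form $P\mapsto\chi_P(x)\bmod 2$ on the vector space $\mbb F_2[y_1,y_2,\dots]$. We first note that
\begin{equation}\label{line}
\rho([\mbb P^1]\,x)=\rho(x).
\end{equation}
Indeed, $\tau_{\mbb P^1}=2\eta$, where $\eta=\mc O(1)-1$ has square zero. So $\sum_j\gamma^j(\tau_{\mbb P^1})u^j=(1+\eta u)^2=1+2\eta u$. Hence $\gamma^j\tau_{\mbb P^1\times M}$ is congruent modulo $2$ to the pullback of $\gamma^j\tau_M$, and~(\ref{line}) follows because $\mbb P^1$ has Todd genus one.

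Let $n=\dim W$, and suppose that $[W]\notin(2,[\mbb P^1])$. If $\rho([W])=\rho(x)$ for some $x\in\mbb L_{n-1}$, then $[W]-[\mbb P^1]x\in 2\mbb L_n$ by~(\ref{line}) and the Hattori--Stong theorem, contrary to assumption. So $\rho([W])$ does not lie in the finite-dimensional space of linear forms $\rho(\mbb L_{n-1})$. There is therefore a polynomial $P$ such that $\chi_P([W])$ is odd, while $\chi_P$ is even on $\mbb L_{n-1}$. Let $\alpha\in K_0(W)$ be the value of $P$ on the classes $\gamma^j(\mc T_W-n)$, where $\mc T_W$ is the tangent bundle. By the Riemann--Roch theorem, $\chi(W,\alpha)=\chi_P([W])$ is odd.

We check the hypothesis of Lemma~\ref{parity}; it is trivial if $n=0$. Classes $e,e'\in H^1(W(\mbb C),\mbb Z)$ are the pullbacks of the standard generators under a smooth map $W(\mbb C)\to S^1\times S^1$. Let $M$ be the fiber over a regular value. Its normal bundle is trivialized, so $M$ has a stably complex structure for which $\tau_M$ is the restriction of $\tau_W$. Moreover $M$ is Poincar\'e dual to $\pm ee'$. Hence
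\[\int_{W(\mbb C)}\ch(\alpha)\,\td(W)\,e\,e'=\pm\chi_P(M),\]
and this is even because $[M]\in\mbb L_{n-1}$. By Lemma~\ref{parity}, an odd integer kills $[T]$. This is a contradiction.
\end{proof}

\subsection{Systems whose degrees have small $2$-part}\label{dyadic subsec}

We recall the properties of the algebraic cobordism $\Omega_*$ of Levine and Morel that we need; all of them are proved in \cite{LM}, over any field of characteristic zero.

\begin{itemize}
\item For a projective $E$-scheme $Z$, the group $\Omega_*(Z)$ is generated by the classes of morphisms $W\to Z$ with $W$ a smooth projective irreducible $E$-variety.
\item If $Z$ is closed in $X$, the sequence $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\smallsetminus Z)$ is exact.
\item The map $W\mapsto[W(\mbb C)]$ induces an isomorphism $\Omega_*(\Spec E)\to\mbb L$.
\item On smooth varieties, $\Omega$ is an oriented cohomology theory. In particular, it has Chern classes satisfying the Whitney formula. The first Chern class of a tensor product of line bundles is given by the universal formal group law $x+y-[\mbb P^1]xy+\cdots$ over $\mbb L$.
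\end{itemize}
We write $[d](h)$ for the power series giving multiplication by $d$ in a formal group law.

\begin{prop}\label{dyadic}
Let $T$ be even over $E$, and let $Z$ be the zero scheme of a system of degrees $d_1,\dots,d_r$ in $N>\sum\nu(d_j)^2$ variables over $E$. Then there is a point $z\in Z$ such that $T$ is even over $E(z)$.
\end{prop}

\begin{proof}
Suppose that there is no such point. Let $W\to Z$ be a morphism from a smooth projective irreducible variety. The function field $E(W)$ contains the residue field of a point of $Z$, so $T^m$ has an $E(W)$-point for some odd $m$. A rational map from a smooth variety to a torsor under an abelian variety is a morphism, and $T^m$ is even over $E$. Hence $[W]\in(2,[\mbb P^1])$ by Proposition~\ref{ideal}. It follows that the image of $\Omega_*(Z)\to\mbb L$ is contained in $(2,[\mbb P^1])$.

Let $\pi:\mbb P^{N-1}\to\Spec E$ be the structure morphism, and let $h=c_1(\mc O(1))$. Thus $h^N=0$, and $\pi_*(h^k)=[\mbb P^{N-1-k}]$ for $k<N$. The top Chern class of $\bigoplus\mc O(d_j)$ is
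\[\varepsilon=\prod_j[d_j](h)=\sum_k\varepsilon_kh^k,\qquad\varepsilon_k\in\mbb L.\]
The given system is a section of this bundle that vanishes nowhere outside $Z$. So $\varepsilon$ restricts to zero on the complement of $Z$, and every multiple of $\varepsilon$ comes from $\Omega_*(Z)$. Put $s=\sum\nu(d_j)^2\le N-1$. We conclude that
\begin{equation}\label{push}
\pi_*(h^{N-1-s}\varepsilon)=\sum_{k\le s}\varepsilon_k\,[\mbb P^{s-k}]\ \in\ (2,[\mbb P^1]).
\end{equation}

Let $\varphi:\mbb L\to\mbb F_2$ classify the Honda formal group law of height two, for which $[2](h)=h^4$ (\cite[Appendix~A2.2]{Ravenel}). Since the universal law has $[2](h)=2h-[\mbb P^1]h^2+\cdots$, the homomorphism $\varphi$ kills $(2,[\mbb P^1])$. For the Honda law, $[m](h)$ has leading term $h$ when $m$ is odd, and so $[d](h)$ has leading term $h^{\nu(d)^2}$. Thus $\varphi(\varepsilon_k)=0$ for $k<s$, and $\varphi(\varepsilon_s)=1$. So $\varphi$ takes the value $1$ on the element in~(\ref{push}), which is a contradiction.
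\end{proof}

\subsection{A field satisfying both bounds}\label{closure subsec}

Propositions~\ref{fano} and~\ref{dyadic} have the same hypothesis on $T$, and they preserve it. So they can be applied in any order.

\begin{thm}\label{closure}
Let $F$ be a countable field of characteristic zero, and let $T$ be a torsor under an abelian variety that is even over $F$. Then there is a field extension $R/F$ over which $T$ is even, and such that a system of degrees $d_1,\dots,d_r$ in $N$ variables over $R$ is isotropic whenever
\[N>\sum d_j\qquad\text{or}\qquad N>\sum\nu(d_j)^2.\]
\end{thm}

\begin{proof}
There are countably many systems over $F$ that satisfy one of the two inequalities; enumerate them. Starting from $E_0=F$, apply Proposition~\ref{fano} or Proposition~\ref{dyadic} to the $k$-th system over $E_{k-1}$. This gives a finitely generated extension $E_k/E_{k-1}$ over which that system is isotropic and $T$ is even. The union $F_1$ of the fields $E_k$ is countable, $T$ is even over it, and all the enumerated systems are isotropic over it. Repeating the construction gives a sequence $F\subseteq F_1\subseteq F_2\subseteq\cdots$. Its union $R$ is as asserted, since every system over $R$ is defined over some $F_k$.
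\end{proof}

\section{Systems of forms of unequal degrees}\label{systems sec}

\subsection{Lang's theorem for multiplicative bounds}\label{Lang subsec}

We first state the classical results in the generality in which their proofs work.

\begin{dfn}\label{bound def}
A {\em multiplicative bound} is a function $\mu$ from the positive integers to the real numbers $\ge 1$ such that $\mu(de)=\mu(d)\mu(e)$ for all $d,e$. Let $K$ be a field.
\begin{itemize}
\item $K$ is $C_\mu$ if every form of degree $d$ in more than $\mu(d)$ variables over $K$ is isotropic.
\item $K$ is $T_\mu$ if every system of degrees $d_1,\dots,d_r$ in more than $\sum\mu(d_j)$ variables over $K$ is isotropic.
\item A form of degree $d$ over $K$ is {\em $\mu$-normic} if it is anisotropic and has exactly $\mu(d)$ variables.
\end{itemize}
\end{dfn}

For $\mu(d)=d^i$, the next proposition is due to Lang and Nagata. We include their argument to show that nothing else about $\mu$ is used.

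\begin{prop}\label{Lang general}
Let $K$ be a $C_\mu$-field.
\begin{enumerate}
\item\label{equal} Every system of $r$ forms of degree $d$ in $N>r\mu(d)$ variables over $K$ is isotropic.
\item\label{unequal} If $K$ has $\mu$-normic forms of every degree, then $K$ is $T_\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
For~(\ref{equal}), we may assume that $K$ is not algebraically closed, since $N>r$. Iterating the norm form of a finite extension then gives anisotropic forms in arbitrarily many variables. Suppose that the system is anisotropic, and let $\Phi$ be an anisotropic form of degree $D$ in $M\ge r$ variables. Substitute $\lfloor M/r\rfloor$ copies of the system, in disjoint variables, into $\Phi$, and set the remaining arguments of $\Phi$ equal to zero. The result is an anisotropic form of degree $Dd$ in $M'=N\lfloor M/r\rfloor$ variables. There is a $\delta>0$ such that $M'\ge(1+\delta)\mu(d)M$ for all large $M$. Starting with a large $M$ and iterating, we obtain anisotropic forms for which the ratio $M/\mu(D)$ is unbounded. This contradicts $C_\mu$.

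For~(\ref{unequal}), consider an anisotropic system $f_1,\dots,f_r$ in $N$ variables. Let $D=\prod d_j$, and let $m$ be a common multiple of the integers $\mu(D/d_j)$. Take $m$ copies of the system in disjoint variables, and substitute the copies of $f_j$ into $m/\mu(D/d_j)$ copies of a $\mu$-normic form of degree $D/d_j$. We obtain an anisotropic system of $\sum m/\mu(D/d_j)$ forms of degree $D$ in $mN$ variables. By~(\ref{equal}), $mN\le\mu(D)\sum m/\mu(D/d_j)=m\sum\mu(d_j)$.
\end{proof}

\subsection{A quadratic form and two cubic forms}\label{seed subsec}

The system that we use is invariant under a one-dimensional anisotropic torus. This symmetry is what allows its zeros to be controlled by a curve.

\begin{notation}\label{curve notation}
Let $\ii$ be a square root of $-1$, and write a bar for conjugation. Let $z=(z_1,z_2,z_3)$ and $w=(w_1,w_2,w_3)$, and let $m_1,\dots,m_{18}$ be the monomials of bidegree $(2,1)$ in $(z,w)$. Let $F=\mbb Q(a_1,b_1,\dots,a_{18},b_{18})$ be a rational function field, and set
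\[G(z,w)=\sum(a_k+\ii b_k)\,m_k(z,w),\qquad G^*(z,w)=\sum(a_k-\ii b_k)\,m_k(w,z).\]
The Weil restriction of $\mbb P^2$ from $F(\ii)$ to $F$ becomes $\mbb P^2\times\mbb P^2$ over $F(\ii)$, and conjugation interchanges the two factors. It also interchanges $G$ and $G^*$. Hence the equations
\[z_1w_1+z_2w_2+z_3w_3=G=G^*=0\]
define an $F$-subscheme $C$ of this Weil restriction. Let $X\subset\mbb P^2\times\mbb P^2$ be the flag variety defined by the first equation, and let $h_1,h_2$ be the two hyperplane classes.
\end{notation}

The $36$ coefficients of $G$ and $G^*$ are algebraically independent and generate $F(\ii)$ over $\mbb Q(\ii)$. So $C_{F(\ii)}$ is the generic intersection of two divisors on $X$, of very ample classes $2h_1+h_2$ and $h_1+2h_2$. By Bertini's theorem, $C$ is a smooth projective geometrically connected curve. On $X$ we have $h_1^3=h_2^3=0$ and $h_1^2h_2=h_1h_2^2=1$. Since $(2h_1+h_2)(h_1+2h_2)=2h_1^2+5h_1h_2+2h_2^2$, both $h_1$ and $h_2$ have degree $7$ on $C_{F(\ii)}$.

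\begin{lemma}\label{picard}
The group $\Pic(C_{F(\ii)})$ is generated by $h_1$ and $h_2$, and $h_1-h_2$ has infinite order in it.
\end{lemma}

\begin{proof}
Over $\mbb Q(\ii)$, consider the variety of triples consisting of a point of $X$ and two forms of bidegrees $(2,1)$ and $(1,2)$ vanishing there. It is a vector bundle over $X$, so it is smooth and its Picard group is generated by $h_1,h_2$. The curve $C_{F(\ii)}$ is the generic fiber of its projection to the space of pairs of forms. This gives the first assertion.

For the second, let $k$ be an algebraic closure of the field generated over $\mbb Q(\ii)$ by the coefficients of $G$, and let $S\subset X_k$ be the smooth connected surface $G=0$. Let $H=h_1+2h_2$. On $S$ we have
\[h_1^2=1,\qquad h_1h_2=3,\qquad h_2^2=2,\qquad H^2=21,\qquad K_S=-h_2.\]
Suppose that $M=m(h_1-h_2)$ is trivial on $C_{F(\ii)}$ for some $m\ne0$. Then $M$ is trivial on the generic curve cut out on $S$ by a form of bidegree $(1,2)$. Hence it is trivial on the curves corresponding to all points of some dense open subset of the space of such forms. These forms embed $S$ in a projective space, so we may choose a Lefschetz pencil of them such that $M$ is trivial on its generic member.

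We claim that all members of the pencil are integral. Each is connected and has at most one singular point, which is a node. A reducible member would thus be a sum $D_1+D_2$ of two smooth curves with $D_1D_2=1$, and then $D_j^2=HD_j-1$. If $HD_j=1$, then $D_j$ is a line with $D_j^2=0$. Adjunction gives $h_2D_j=2$, whence $HD_j\ge4$, which is absurd. So $D_j^2\ge1$ for $j=1,2$. By the Hodge index theorem, $D_1^2D_2^2\le 1$. Hence $H^2=4$, which is also absurd. This proves the claim.

Blowing up the base points of the pencil gives a fibration $\widetilde S\to\mbb P^1_k$ with integral fibers. The pullback of $M$ is trivial on the generic fiber, so it is a multiple of the class of a fiber. Intersecting with an exceptional curve shows that this multiple is zero. But $Mh_1=-2m\ne0$ on $S$, a contradiction.
\end{proof}

Let $\bPic^n_C$ be the component of degree $n$ of the Picard scheme of $C$. It is a torsor under the Jacobian, with class $n[\bPic^1_C]$.

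\begin{lemma}\label{even curve}
The torsor $\bPic^1_C$ is even over $F$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in\bPic^n_C(F)$ with $n$ odd. The obstruction to representing $\xi$ by a line bundle on $C_{F(\ii)}$ lies in the kernel of $\Br(F(\ii))\to\Br(C_{F(\ii)})$. Since $C_{F(\ii)}$ has a zero-cycle of degree $7$, restriction and corestriction show that this kernel is killed by $7$. By Lemma~\ref{picard}, $7\xi=uh_1+vh_2$ for some integers $u,v$; and comparing degrees gives $u+v=n$. Conjugation fixes $\xi$ and interchanges $h_1$ and $h_2$, so $(u-v)(h_1-h_2)=0$. Since $u-v$ is odd, this contradicts Lemma~\ref{picard}.
\end{proof}

Let $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$. Define a quadratic form $Q$ and two cubic forms $G_1,G_2$ over $F$, in these six variables, by
\[Q(x,y)=\sum_{j=1}^3(x_j^2+y_j^2),\qquad G(x+\ii y,\,x-\ii y)=G_1(x,y)+\ii\,G_2(x,y).\]

\begin{prop}\label{seed}
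Let $E/F$ be a field extension over which $\bPic^1_C$ is even. Then the system $(Q,G_1,G_2)$ is anisotropic over $E$.
\end{prop}

\begin{proof}
The field $E$ does not contain a square root of $-1$, for otherwise $h_1$ would give an $E$-point of $\bPic^7_C$. So $E(\ii)/E$ is a quadratic extension. Suppose that $(x,y)\in E^6$ is a nontrivial zero of the system. Then $z=x+\ii y$ is nonzero, and defines an $E$-point of the Weil restriction of $\mbb P^2$. Over $E(\ii)$ this is the point $(z,\bar z)$ of $\mbb P^2\times\mbb P^2$. We have $\sum z_j\bar z_j=Q(x,y)=0$ and $G(z,\bar z)=0$; and $G^*(z,\bar z)=0$ since it is the conjugate of $G(z,\bar z)$. Thus $C(E)$ is non-empty, and hence so is $\bPic^1_C(E)$. This is a contradiction.
\end{proof}

\subsection{Counterexamples}\label{main subsec}

The results above already give a counterexample for a real-valued bound. To obtain integer-valued bounds, for which normic forms could exist, we pass to rational function fields.

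\begin{lemma}\label{function field}
Let $K$ be a field.
\begin{enumerate}
\item\label{up} If $K$ is $T_\mu$, then $K(t)$ is $T_{\mu'}$, where $\mu'(d)=d\,\mu(d)$.
\item\label{down} If $K$ has an anisotropic system of $r_2$ quadratic and $r_3$ cubic forms in $N$ variables, then $K(t)$ has an anisotropic system of $3r_2$ quadratic and $2r_3$ cubic forms in $6N$ variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(\ref{up}) is Tsen's argument. Consider a system over $K(t)$ in $N>\sum d_j\mu(d_j)$ variables. We may assume that its coefficients are polynomials of degree at most $e$. Substitute polynomials of degree at most $s$ for the variables. The $j$-th equation becomes $d_js+e+1$ forms of degree $d_j$ over $K$, in the $N(s+1)$ coefficients. For large $s$ we have $N(s+1)>\sum(d_js+e+1)\mu(d_j)$, and so there is a nontrivial solution.

For~(\ref{down}), take six vectors $u_0,\dots,u_5$ of $N$ variables each. For every form $f$ of the given system, of degree $d\in\{2,3\}$, and for every integer $c$ with $0\le c<6/d$, consider the form
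\[f_c=\sum_{k=0}^{d-1}t^k\,f(u_{c+6k/d}).\]
This gives the asserted numbers of forms. Suppose that they have a nontrivial common zero over $K(t)$, and put $v_l=t^{l/6}u_l\in K((t^{1/6}))^N$. Then $t^{cd/6}f_c$ is the sum of the values $f(v_l)$ for $l\equiv c\pmod{6/d}$. The $t$-adic orders of the nonzero vectors $v_l$ are distinct modulo $\mbb Z$. So exactly one of these vectors has the least order; let that order be $\lambda$, and let $v\in K^N$ be its nonzero leading coefficient. For each $f$, choose $c$ such that this vector occurs in $f_c$. The coefficient of $t^{d\lambda}$ in $t^{cd/6}f_c$ is $f(v)$, so $f(v)=0$. Thus $v$ is a nontrivial zero of the given system, a contradiction.
\end{proof}

Let $\theta=2/21$. One has $(16/15)^{21}<4$ and $(10/9)^{21}>9$; the two powers are approximately $3.88$ and $9.14$. Equivalently,
\begin{equation}\label{numerics}
2^{2-\theta}<\tfrac{15}{4}\qquad\text{and}\qquad 3^{\theta}<\tfrac{10}{9}.
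\end{equation}
For $n\ge0$, define a multiplicative bound by $\mu_n(d)=d^{\,n+\theta}\,\nu(d)^{2-2\theta}$.

\begin{thm}\label{main}
There is a $C_1$-field $R$ of characteristic zero such that for every $n\ge0$, the field $K_n=R(t_1,\dots,t_n)$ has the following properties:
\begin{enumerate}
\item\label{two bounds} A system of degrees $d_1,\dots,d_r$ in $N$ variables over $K_n$ is isotropic if $N>\sum d_j^{\,n+1}$ or if $N>\sum d_j^{\,n}\,\nu(d_j)^2$.
\item\label{anisotropic} There is an anisotropic system of $3^n$ quadratic and $2^{n+1}$ cubic forms in $6^{n+1}$ variables over $K_n$.
\item\label{failure} The field $K_n$ is $C_{\mu_n}$, but it is not $T_{\mu_n}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{even curve}, we may apply Theorem~\ref{closure} to the field $F$ and the torsor $\bPic^1_C$ of Subsection~\ref{seed subsec}. Let $R$ be the resulting field. Then~(\ref{two bounds}) holds for $n=0$, and in particular $R$ is $C_1$. Part~(\ref{anisotropic}) holds for $n=0$ by Proposition~\ref{seed}. Both parts follow for all $n$ by induction, using Lemma~\ref{function field}.

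A weighted geometric mean of two positive numbers is at least their minimum. Hence
\[\mu_n(d)=\bigl(d^{\,n+1}\bigr)^{\theta}\bigl(d^{\,n}\nu(d)^2\bigr)^{1-\theta}\ge\min\bigl(d^{\,n+1},\,d^{\,n}\nu(d)^2\bigr),\]
and so $K_n$ is $C_{\mu_n}$ by~(\ref{two bounds}). On the other hand, by~(\ref{numerics}),
\[3^n\mu_n(2)+2^{n+1}\mu_n(3)=6^n\bigl(2^{2-\theta}+2\cdot3^\theta\bigr)<6^n\cdot\tfrac{215}{36}<6^{n+1}.\]
So the system in~(\ref{anisotropic}) shows that $K_n$ is not $T_{\mu_n}$.
\end{proof}

\begin{cor}\label{explicit}
Let $\mu$ be the integer-valued multiplicative bound with $\mu(2)=15$, $\mu(3)=10$, and $\mu(p)=p^3$ for primes $p\ge5$. Then the field $K_2$ is $C_\mu$, but it carries an anisotropic system of nine quadratic and eight cubic forms in $216=9\mu(2)+8\mu(3)+1$ variables. In particular, the hypothesis on normic forms in Proposition~\ref{Lang general}(\ref{unequal}) cannot be omitted.
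\end{cor}

\begin{proof}
By~(\ref{numerics}), $\mu_2(2)=4\cdot2^{2-\theta}<15$ and $\mu_2(3)=9\cdot3^\theta<10$. For primes $p\ge5$ we have $\mu_2(p)=p^{2+\theta}<p^3$. So $\mu_2\le\mu$, and the assertions follow from parts~(\ref{failure}) and~(\ref{anisotropic}) of Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{classical}
These fields are not counterexamples for the bounds $d^i$. Since $-1$ is not a square in $R$, the field $K_n$ has an anisotropic quadratic form in $2^{n+1}$ variables, and so it is not $C_i$ for any $i<n+1$. On the other hand, it is $T_{n+1}$ by Theorem~\ref{main}(\ref{two bounds}). Our argument depends on giving the primes $2$ and $3$ different exponents in the bound, and we do not know whether every $C_i$-field is $T_i$.
\end{remark}

\end{document}
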